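\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hpg}[3]{{}_2\mathrm{F}_{\!1}\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}
\newcommand{\app}[4]{F_{#1}\!\left(\left.\genfrac{}{}{0pt}{}{#2}{#3}\right|#4\right)}
\newcommand{\CC}{\mathbb{C}}

\title{Dihedral hypergeometric formulas from the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vidunas expressed the general dihedral Gauss hypergeometric functions through
terminating Appell sums $F_2$ and $F_3$. This paper gives a short, self-contained
proof of his three formulas. The Taylor coefficients of a single elementary function
are shown to be products of linear factors. Two of the formulas are the even and odd
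parts of this expansion, and the third follows by looking at the same function near
$z=1$.
\end{abstract}

\section{Introduction}

Separating the even and odd terms of the binomial series for $(1-\sqrt z)^{-a}$
gives two familiar evaluations of the Gauss hypergeometric function:
\begin{align}
\label{eq:even0}
\hpg{\frac a2,\,\frac{a+1}2}{\frac12}{z}
 &=\frac{(1-\sqrt z)^{-a}+(1+\sqrt z)^{-a}}2,\\
\label{eq:odd0}
a\sqrt z\;\hpg{\frac{a+1}2,\,\frac a2+1}{\frac32}{z}
 &=\frac{(1-\sqrt z)^{-a}-(1+\sqrt z)^{-a}}2.
\end{align}
Both functions satisfy a hypergeometric equation whose local exponent differences
are $\frac12,\frac12,a$. The general \emph{dihedral} equation has the differences
$k+\frac12$, $\ell+\frac12$, $\lambda$, with non-negative integers $k,\ell$ and
arbitrary $\lambda\in\CC$. Vidunas \cite[Theorem 3.1]{dihedral} solved it by three
formulas involving double sums of $(k+1)(\ell+1)$ terms. They are stated as
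Theorem \ref{th:main} below.

In \cite{dihedral} each formula has its own argument. The first is taken from
Karlsson's reduction of Appell's $F_3$ function \cite[9.4.(90)]{SK}. The second uses
a differential equation for $F_2(x,2-x)$, derived in \cite{appell} from Appell's
partial differential system, and a summation certified by Zeilberger's algorithm.
The third is deduced from the other two by means of two connection formulas and a
transformation lemma for the double sums. The sequel \cite{invariants} quotes the
result, and Maier \cite[Section 8]{maier} treats the special case of Legendre functions,
where single sums suffice. We know of no other proof of the full theorem.

Our aim is to show that the proof of \eqref{eq:even0}--\eqref{eq:odd0} works for
all $k,\ell$. The point is that the double sum splits into a product of two single
sums in \emph{every} Taylor coefficient; see Theorem \ref{th:taylor}. Both factors
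are instances of the sum that \cite{dihedral} uses only for the constant term.
This gives the second and third formulas at once, constants included. The
differential equation for the double sum is then a consequence, and it yields the
first formula. Karlsson's identity, Appell's system, Zeilberger's algorithm and the
connection formulas are not needed.

Section \ref{sec:prelim} fixes notation and computes the Taylor coefficients.
Section \ref{sec:explicit} states and proves the three formulas.

\section{Preliminary facts}
\label{sec:prelim}

The letters $k,\ell$ always stand for non-negative integers, and
$(x)_n=x(x+1)\cdots(x+n-1)$. We work with $0<z<1$ and with principal values of all
powers. The identities extend to other $z$ by analytic continuation.

\subsection{Local solutions of the hypergeometric equation}

We need two textbook facts \cite[Section 2.3]{AAR} about the equation
\begin{equation}\label{eq:ode}
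z(1-z)\,y''+\bigl(C-(A+B+1)z\bigr)\,y'-AB\,y=0 .
\end{equation}
Both come from the action of its left-hand side on powers,
\[
z^s\longmapsto s(s+C-1)\,z^{s-1}-(s+A)(s+B)\,z^s .
\]
First, for non-integer $C$ the equation has the solutions
\begin{equation}\label{eq:at0}
\hpg{A,\,B}{C}{z}=\sum_{j=0}^\infty\frac{(A)_j(B)_j}{(C)_j\,j!}\,z^j,
\qquad z^{1-C}\,\hpg{A+1-C,\,B+1-C}{2-C}{z}.
\end{equation}
Secondly, suppose that $\mu=C-A-B$ is not a negative integer. If $(1-z)^\mu R(z)$ is
a solution, where $R$ is holomorphic at $z=1$ and $R(1)=1$, then
\begin{equation}\label{eq:at1}
R(z)=\hpg{C-B,\,C-A}{\mu+1}{1-z}.
\end{equation}
Indeed, the substitution $z\mapsto1-z$ changes $C$ to $1-\mu$ in \eqref{eq:ode}, so the
coefficients of $R=\sum r_j(1-z)^j$ satisfy
$(j+1)(j+\mu+1)\,r_{j+1}=(j+C-B)(j+C-A)\,r_j$.

\subsection{The terminating sums}

For $0\le p\le k$ put
\begin{equation}\label{eq:c}
c_{k,p}=\frac{2^p\,(-k)_p}{p!\,(-2k)_p}
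 =\frac{2^p}{p!}\binom{2k-p}{k-p}\bigg/\binom{2k}{k}.
\end{equation}
As in \cite{dihedral}, the Appell functions that occur are understood as the finite sums
\begin{align}
\label{eq:F2}
\app2{a;\,-k,-\ell}{-2k,-2\ell}{x,y}
 &=\sum_{p=0}^k\sum_{q=0}^\ell c_{k,p}\,c_{\ell,q}\,(a)_{p+q}
   \Bigl(\frac x2\Bigr)^{p}\Bigl(\frac y2\Bigr)^{q},\\
\label{eq:F3}
\app3{k+1,\ell+1;\,-k,-\ell}{\gamma}{x,y}
 &=\sum_{p=0}^k\sum_{q=0}^\ell
   \frac{(k+1)_p(-k)_p\,(\ell+1)_q(-\ell)_q}{(\gamma)_{p+q}\;p!\,q!}\,x^py^q .
\end{align}

The following summation is the one proved by Zeilberger's algorithm in \cite{dihedral}.
We prove it by locating the roots, with the standard symmetry argument that gives the
trivial integer zeros of binary Krawtchouk polynomials (on these zeros, see \cite{CS}).

\begin{lemma}\label{lm:sum}
For all $x\in\CC$,
\begin{equation}\label{eq:sum}
\sum_{p=0}^k c_{k,p}\,(x)_p=\frac{\left(\frac{x+1}2\right)_k}{\left(\frac12\right)_k}.
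\end{equation}
\end{lemma}

\begin{proof}
Both sides are polynomials of degree at most $k$, equal to $1$ at $x=0$. The right-hand
side vanishes at $x=-m$ for $m=1,3,\ldots,2k-1$, so it is enough to show that the
left-hand side does too. For such $m$, write $1-u=(1+u)-2u$ to expand
\[
f(u):=(1-u)^m(1+u)^{2k-m}=\sum_{p=0}^m\frac{(-m)_p}{p!}\,(2u)^p\,(1+u)^{2k-p}.
\]
By \eqref{eq:c}, the coefficient of $u^k$ is $\binom{2k}k\sum_{p=0}^k c_{k,p}(-m)_p$.
Since $m$ is odd, we have $u^{2k}f(1/u)=-f(u)$, and this middle coefficient is zero.
\end{proof}

\subsection{The main observation}

In place of $(1-t)^{-a}$ we use the function
\begin{align}
G_a(t)&=(1-t)^{-a}\,\app2{a;\,-k,-\ell}{-2k,-2\ell}{\frac{2t}{t-1},\frac2{1-t}}\notag\\
\label{eq:G}
&=\sum_{p=0}^k\sum_{q=0}^\ell c_{k,p}\,c_{\ell,q}\,(a)_{p+q}\,(-t)^p\,(1-t)^{-a-p-q}.
\end{align}

\begin{theorem}\label{th:taylor}
For $a\in\CC$ and $|t|<1$ we have $G_a(t)=\sum_{n\ge0}g_nt^n$, where
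\begin{equation}\label{eq:g}
g_n=\frac{(a)_n}{n!}\cdot
 \frac{\left(\frac{1-n}2\right)_k}{\left(\frac12\right)_k}\cdot
 \frac{\left(\frac{a+n+1}2\right)_\ell}{\left(\frac12\right)_\ell}.
\end{equation}
\end{theorem}

\begin{proof}
By the binomial series,
\[
(a)_{p+q}\,(-t)^p(1-t)^{-a-p-q}
 =\sum_{n\ge p}\frac{(-1)^p\,(a)_{n+q}}{(n-p)!}\,t^n
 =\sum_{n\ge0}\frac{(a)_n}{n!}\,(-n)_p\,(a+n)_q\,t^n .
\]
The indices $p$ and $q$ are now separated, and the finite sum \eqref{eq:G} gives
\begin{equation}\label{eq:split}
g_n=\frac{(a)_n}{n!}\,\Biggl(\sum_{p=0}^k c_{k,p}\,(-n)_p\Biggr)
 \Biggl(\sum_{q=0}^\ell c_{\ell,q}\,(a+n)_q\Biggr).
\end{equation}
Apply Lemma \ref{lm:sum} to each of the two sums.
\end{proof}

Expansion \eqref{eq:split} is a terminating instance of the classical use of $F_2$ as a
bilinear generating function for Gauss series; see \cite{SM} for identities of this kind.

\section{The explicit dihedral formulas}
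\label{sec:explicit}

Here is Theorem 3.1 of \cite{dihedral}. Its $F_2$ terms are abbreviated according to
\eqref{eq:G}, so that
\[
G_a(-\sqrt z)=(1+\sqrt z)^{-a}\,
 \app2{a;\,-k,-\ell}{-2k,-2\ell}{\frac{2\sqrt z}{1+\sqrt z},\frac2{1+\sqrt z}},
\]
and $G_a(\sqrt z)$ is the conjugate expression. The original statement is for general
$a$. We exclude only the values for which the lower parameter in \eqref{eq:one} is a
non-positive integer.

\begin{theorem}[Vidunas]\label{th:main}
Let $k,\ell$ be non-negative integers, let $a\in\CC$, and put $\lambda=a+k+\ell$.
If $\lambda$ is not a negative integer, then
\begin{multline}\label{eq:one}
\hpg{\frac a2,\,\frac{a+1}2+\ell}{\lambda+1}{1-z}\\
=z^{k/2}\left(\frac{1+\sqrt z}2\right)^{-\lambda}
 \app3{k+1,\ell+1;\,-k,-\ell}{\lambda+1}{\frac{\sqrt z-1}{2\sqrt z},\frac{1-\sqrt z}2}.
\end{multline}
For every $a$,
\begin{equation}\label{eq:even}
\frac{\left(\frac{a+1}2\right)_\ell}{\left(\frac12\right)_\ell}\,
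\hpg{\frac a2,\,\frac{a+1}2+\ell}{\frac12-k}{z}=\frac{G_a(\sqrt z)+G_a(-\sqrt z)}2
\end{equation}
and
\begin{multline}\label{eq:odd}
\frac{\left(\frac{a+1}2\right)_k\left(\frac a2\right)_{k+\ell+1}}
 {\left(\frac12\right)_k\left(\frac12\right)_{k+1}\left(\frac12\right)_\ell}\,
(-1)^kz^{k+\frac12}\,
\hpg{\frac{a+1}2+k,\,\frac a2+k+\ell+1}{\frac32+k}{z}\\
=\frac{G_a(\sqrt z)-G_a(-\sqrt z)}2 .
\end{multline}
\end{theorem}

\begin{proof}
The right-hand sides of \eqref{eq:even} and \eqref{eq:odd} are the sums of $g_nz^{n/2}$
over even and odd $n$, respectively. Let $n\ne2k-1$, and regard $a$ as an indeterminate.
The shift $n\mapsto n+2$ multiplies the three factors in \eqref{eq:g} by
\[
\frac{(a+n)(a+n+1)}{(n+1)(n+2)},\qquad \frac{n+1}{n+1-2k},\qquad
\frac{a+n+1+2\ell}{a+n+1}.
\]
Hence we have the following identity of polynomials in $a$:
\begin{equation}\label{eq:ratio}
g_{n+2}=\frac{\left(\frac n2+\frac a2\right)\left(\frac n2+\frac{a+1}2+\ell\right)}
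 {\left(\frac n2+1\right)\left(\frac n2+\frac12-k\right)}\;g_n .
\end{equation}
For $n=2j$ the fraction is the ratio of consecutive coefficients of the Gauss series in
\eqref{eq:even}. For $n=2k+1+2j$ it is the corresponding ratio in \eqref{eq:odd}.
It remains to compare the first terms. By \eqref{eq:g}, $g_0$ is the constant in
\eqref{eq:even}, while $g_1=g_3=\cdots=g_{2k-1}=0$ and
\[
g_{2k+1}=\frac{\left(\frac a2\right)_{k+1}\left(\frac{a+1}2\right)_k}
 {\left(\frac12\right)_{k+1}k!}\cdot
 \frac{(-1)^k\,k!}{\left(\frac12\right)_k}\cdot
 \frac{\left(\frac a2+k+1\right)_\ell}{\left(\frac12\right)_\ell}
\]
is the constant in \eqref{eq:odd}. This proves \eqref{eq:even} and \eqref{eq:odd}.

For \eqref{eq:one}, put $b=-a-2k-2\ell$. Adding \eqref{eq:even} and \eqref{eq:odd},
with $b$ in place of $a$, writes $G_b(\sqrt z)$ as a linear combination of the functions
\eqref{eq:at0} with $A=\frac b2$, $B=\frac{b+1}2+\ell$, $C=\frac12-k$. So $G_b(\sqrt z)$
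satisfies \eqref{eq:ode} with these parameters, for which
\begin{equation}\label{eq:param}
C-A-B=\lambda,\qquad C-B=\frac a2,\qquad C-A=\frac{a+1}2+\ell .
\end{equation}
Now read the sum \eqref{eq:G} for $G_b$ backwards, replacing $(p,q)$ by $(k-p,\ell-q)$.
From \eqref{eq:c} and $b+k+\ell=-\lambda$ we have
\[
c_{k,k-p}=c_{k,k}\,\frac{(k+1)_p(-k)_p}{(-2)^p\,p!},\qquad
(b)_{k+\ell-p-q}=\frac{(-1)^{p+q}\,(b)_{k+\ell}}{(\lambda+1)_{p+q}},
\]
and therefore
\[
G_b(t)=c_{k,k}\,c_{\ell,\ell}\,(b)_{k+\ell}\,(-t)^k(1-t)^\lambda\,
 \app3{k+1,\ell+1;\,-k,-\ell}{\lambda+1}{\frac{t-1}{2t},\frac{1-t}2}.
\]
The constant in front is non-zero, because
$(b)_{k+\ell}=(-1)^{k+\ell}(\lambda+1)_{k+\ell}$. Let $R(z)$ denote the right-hand side
of \eqref{eq:one}. Since $1-\sqrt z=(1-z)/(1+\sqrt z)$, the solution $G_b(\sqrt z)$ is a
non-zero constant multiple of $(1-z)^\lambda R(z)$. The function $R$ is holomorphic at
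$z=1$, and $R(1)=1$. Thus \eqref{eq:at1} applies, and by \eqref{eq:param} it is exactly
\eqref{eq:one}.
\end{proof}

\begin{remark}\rm
The reversal of summation and the symmetry $a\mapsto-a-2k-2\ell$ are both taken from
\cite{dihedral}. Recognizing the $F_3$ function as a local solution of a transformed
hypergeometric equation also appears in \cite[Section 3]{appell}, for arbitrary complex
parameters. There the equation is obtained from Appell's system. In the terminating
case needed here, it is already contained in recurrence \eqref{eq:ratio}.
\end{remark}

\end{document}
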